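\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,times}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ld}{L^2_{\rm div}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\title[Limits of Smooth Euler-$\alpha$ Solutions]
{Euler-$\alpha$ Equations in Three Dimensions: Limits of Smooth Solutions, Energy Loss, and Vortex Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

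\begin{document}

\begin{abstract}
All limits, as $\alpha\to0$, of smooth solutions of the unforced three-dimensional periodic Euler-$\alpha$ equations with bounded energy are determined. In particular, a weak solution of the Euler equations is such a limit, with initial data converging in the energy norm, if and only if its kinetic energy never exceeds the initial value. The convergence can be taken strong in $L^2$, even when the limit loses energy. No symmetry and no bound on the vorticity are assumed, so the result covers vortex sheets and the dissipative solutions of Onsager's conjecture. Every vanishing viscosity limit is an Euler-$\alpha$ limit, and a flat vortex sheet shows that the converse is false.
\end{abstract}

\maketitle

\section{Introduction}

The Euler-$\alpha$ equations of Holm, Marsden and Ratiu \cite{HMR} model an ideal incompressible fluid whose motion is averaged below a length $\alpha>0$. They are also the equations of an inviscid second-grade fluid. On the torus $\T=(\R/2\pi\mathbb{Z})^3$ they read
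\begin{align}\label{EA}
\left\{
\begin{array}{l}
\partial_t v+u\cdot\nabla v+\sum\limits_j v_j\nabla u_j+\nabla p=0,\\
v=(1-\alpha^2\Delta)u,\qquad \dv u=0.
\end{array}
\right.
\end{align}
For $\alpha=0$ these are the Euler equations. Smooth solutions conserve the energy
\begin{equation}\label{energy}
\E_\alpha(u)=\frac12\int_{\T}\big(|u|^2+\alpha^2|\nabla u|^2\big)\,dx .
\end{equation}

Smooth solutions of \eqref{EA} exist locally in time and are unique \cite{MRS}. In the plane, Oliver and Shkoller \cite{OS} proved global well-posedness when the unfiltered vorticity $\curl v$ is a Radon measure. For axisymmetric flows without swirl, global classical solutions were obtained by Busuioc and Ratiu \cite{BR}, and global solutions with measure data by Jiu, Niu, Titi and Xin \cite{JNTX}.

The paper \cite{JNTX} asks whether solutions of the Euler equations, above all those with vortex-sheet data, can be approximated by solutions of \eqref{EA}. The positive answers known to us are of two kinds. In the first, the Euler solution is assumed to be smooth; see Linshiz and Titi \cite{LT} and Lopes Filho, Nussenzveig Lopes, Titi and Zang \cite{LNTZ}. In the second, the flow is planar and a bound on the vorticity gives compactness. In this way Bardos, Linshiz and Titi \cite{BLT} obtained convergence of a subsequence to one of Delort's solutions \cite{D}; see also \cite{ACS}. Neither method applies to a general rough flow in three dimensions.

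Many such flows are now known. There are H\"older continuous solutions, of any exponent below $1/3$, which do not conserve energy \cite{I} or which strictly dissipate it \cite{BDSV}. A flat vortex sheet is the initial value of infinitely many solutions satisfying the energy inequality \cite{Sz}. Recent preprints treat existence for planar vortex sheets of arbitrary sign \cite{Li} and the global existence of solutions satisfying the energy inequality \cite{Adm}.

Prescribed rough solutions have been obtained as limits before, with approximations that are themselves weak solutions built by convex integration. Buckmaster and Vicol \cite{BV} did this for the inviscid limit, and Chen, Vasseur, Wang and Yu \cite{CVWY} for the low Mach number limit. Sz\'ekelyhidi and Wiedemann \cite{SW} generated measure-valued solutions by weak solutions. Convex integration for \eqref{EA} itself is due to Beekie and Novack \cite{BN}. In another direction, Shnirelman \cite{Sh} studied the steering of planar Euler flows by small external forces.

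The purpose of this paper is to determine all limits as $\alpha\to0$, in the energy class, of \emph{smooth unforced} solutions of \eqref{EA}. We show that every weak Euler solution with $\|u(t)\|_{L^2}\le\|u(0)\|_{L^2}$ is a strong limit, with initial data converging in the energy norm. The energy lost by $u$ is stored in the second term of \eqref{energy}. The full set of limits is described by a single inequality for the Reynolds stress. Thus the Euler-$\alpha$ model can approximate every admissible solution, and for the same reason it selects none of them. Our initial data depend on $\alpha$, and we obtain no uniform bound on their unfiltered vorticities. We make no claim about the limit with $\curl v_0$ fixed, or within the axisymmetric class.

The proof uses a feature of \eqref{EA} that the Euler equations lack. A plane wave with wavelength much smaller than $\alpha$ can carry energy of order one while its velocity gradient stays bounded, for fixed $\alpha$, as the wavelength tends to zero. Such a wave can be inserted in an exact solution, and it acts on the large scales as an elastic stress. We put many of these waves inside a thin, rapidly sheared layer. The shear activates them one after another, so that their initial amplitudes prescribe the stress at all later times. Each layer has to pay for its work out of its own energy. Two small oscillations of the flow deliver that energy to the right place and to the right layer.

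Plane waves on a linear flow go back to Kelvin; see \cite{CC}, and \cite{FH} for \eqref{EA}. Their transient growth in a shear is Orr's mechanism \cite{Orr}. Stresses produced by convected microstructure appear in \cite{MPP}, and repeated lamination is classical in homogenization \cite{Mi}. From convex integration we borrow the inverse divergence of \cite{DS}, the concentrated pipes of \cite{MS}, the disjoint time supports of \cite{CL}, and the idea of cancelling an energy current by oscillations, as in \cite{DK}.

Section 2 contains the statements and Section 3 the proofs.

\section{Main results}

Fix $T>0$. Let $\Ld$ be the space of divergence free fields in $L^2(\T)$, with norm $\|\cdot\|$. Let $C_w$ be the space of weakly continuous maps $[0,T]\to\Ld$, with weak convergence uniformly in time. We write $\Sy$ for the symmetric trace free $3\times3$ matrices. For a symmetric matrix $S$, we let $S^\circ$ be its trace free part and $|S|_*$ the sum of the absolute values of its eigenvalues. The total variation of an $\Sy$-valued measure with respect to $|\cdot|_*$ is denoted by $\|\cdot\|_*$. A smooth solution always means a $C^\infty$ solution on $[0,T]\times\T$.

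\begin{defn}\label{def1}
A field $u\in C_w$ is a \emph{relaxed solution with energy $\E$} if there is a weakly-$*$ measurable family of $\Sy$-valued measures $\sigma_t$ such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\T}\big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi\big)\,dxdt=\int_0^T\!\!\int_{\T}\nabla\varphi:d\sigma_t\,dt
\end{equation}
for all divergence free $\varphi\in C_0^\infty((0,T)\times\T)$, and
\begin{equation}\label{ineq}
\frac12\|u(t)\|^2+\frac14\|\sigma_t\|_*\le\E\qquad\text{for a.e. }t.
\end{equation}
It is a \emph{weak solution} of the Euler equations if \eqref{weak} holds with $\sigma=0$.
\end{defn}

\begin{defn}\label{def2}
Let $u^\alpha$ be smooth solutions of \eqref{EA}, defined for all small $\alpha>0$. The family is \emph{well prepared} for $u_0\in\Ld$ if
\[
\|u^\alpha(0)-u_0\|+\alpha\|\nabla u^\alpha(0)\|\to0\qquad(\alpha\to0).
\]
It \emph{converges strongly} to $u$ if it converges in $C_w$ and in $L^2((0,T)\times\T)$, and also in $C([0,T];\Ld)$ whenever $u$ belongs to that space.
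\end{defn}

Our main results are the following.

\begin{thm}\label{thm1}
Let $u$ be a weak solution of the Euler equations. There is a family of smooth solutions of \eqref{EA}, well prepared for $u(0)$ and converging to $u$ in $C_w$, if and only if
\begin{equation}\label{adm}
\|u(t)\|\le\|u(0)\|\qquad\text{for all }t\in[0,T].
\end{equation}
In that case the family can be chosen to converge strongly. If moreover $u\in C([0,T];\Ld)$, then for this family, uniformly in $t$,
\begin{equation}\label{loss}
\|u^\alpha(t)-u(t)\|\to0,\qquad \alpha^2\|\nabla u^\alpha(t)\|^2\to\|u(0)\|^2-\|u(t)\|^2 .
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
For $u\in C_w$ and $\E\ge0$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are $\alpha_n\to0$ and smooth solutions $u^n$ of \eqref{EA} with $\alpha=\alpha_n$ such that $u^n\to u$ in $C_w$ and $\limsup\E_{\alpha_n}(u^n)\le\E$.
\item[(b)] $u$ is a relaxed solution with energy $\E$.
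\item[(c)] There is a family $u^\alpha$ of smooth solutions of \eqref{EA} which converges strongly to $u$, with $\E_\alpha(u^\alpha)\to\E$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm3}
Fix $\alpha>0$. Every smooth divergence free field on $[0,T]\times\T$ whose spatial mean is independent of time is the uniform limit of a sequence of smooth solutions of \eqref{EA} with bounded energy.
\end{thm}

Call $u$ an \emph{Euler-$\alpha$ limit} if it is the strong limit of a family that is well prepared for $u(0)$. Call it a \emph{viscous limit} if it is the limit in $C_w$ of Leray--Hopf solutions of the Navier--Stokes equations, with viscosities tending to zero and initial data converging in $L^2$.

\begin{cor}\label{cor}
{\rm(i)} Every viscous limit is an Euler-$\alpha$ limit. In particular, for every $u_0\in\Ld$ and every $T$ there is a family, well prepared for $u_0$, that stays smooth on $[0,T]$.

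{\rm(ii)} Let $d(x_2)=\arcsin(\sin x_2)$ and $0<\lambda T<\pi/2$. Consider the spreading of the flat vortex sheet $u_0={\rm sgn}(\sin x_2)e_1$ at speed $\lambda$,
\[
u_\lambda=Ue_1,\qquad U=\max\Big\{-1,\min\Big\{1,\frac{d(x_2)}{\lambda t}\Big\}\Big\}.
\]
This field is not a weak solution of the Euler equations. It is an Euler-$\alpha$ limit if and only if $\lambda\le2$. It is not a viscous limit if $\lambda>1$.
\end{cor}

{\it Remark 2.1} Theorem \ref{thm1} applies to the dissipative solutions of \cite{BDSV}, to the vortex-sheet solutions of \cite{Sz}, and to any continuation of a smooth solution past a singularity that satisfies \eqref{adm}. By \eqref{loss}, a weak solution in $C([0,T];\Ld)$ can be approximated in the full energy norm, uniformly in time, exactly when it conserves energy.

\section{Proof of the Main Results}

We write $G=\nabla u$, with $G_{ij}=\partial_ju_i$, and $(\dv S)_i=\partial_jS_{ij}$. Let $X(t,a)$ be the particle trajectory with $X(0,a)=a$, and let $F=\nabla_aX\in SL(3)$. Functions of $(t,x)$ and of $(t,a)$ are identified by $x=X(t,a)$. A dot denotes the time derivative at fixed $a$, that is, $D_t=\partial_t+u\cdot\nabla$. The divergence in $a$ is denoted by $\Dv$, so that $\Dv(SF^{-T})=\dv S$. Let $\mathbb{P}$ be the Leray projection. Let $\mathcal R$ be the Fourier multiplier of order $-1$ from \cite{DS}, with values in $\Sy$, such that $\dv\mathcal Rf=f$ when $f$ has mean zero. It is bounded on $L^\infty$.

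For any path $F(t)$ in $SL(3)$, put $G=\dot FF^{-1}$ and
\[
\A[F]=\dot G+G^TG-GG^T .
\]
When $F$ comes from a divergence free field $u$, differentiation gives
\[
\dv\A=D_t\Delta u+\sum_j\Delta u_j\nabla u_j+\tfrac12\nabla|G|^2 .
\]
After a change of pressure, \eqref{EA} therefore becomes
\begin{equation}\label{stressform}
D_tu+\nabla p=\alpha^2\dv\A,\qquad \dv u=0 .
\end{equation}

Until the end of the proof of Proposition \ref{real}, $\alpha>0$ is fixed. We shall need the more general system
\begin{equation}\label{gen}
D_tu+\nabla p=\dv\big(\alpha^2\A+\Sigma(F,z)\big),\qquad \dv u=0,\qquad \dot z=Z(F,z).
\end{equation}
Here $z(t,a)\in\R^n$, the functions $Z,\Sigma$ are smooth, and $\Sigma$ has values in $\Sy$. Dependence on the label $a$ or on other parameters is allowed, by listing them among the components of $z$ with time derivative zero. The Lagrangian form of the first equation is
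\[
\ddot X=\Dv\Pi,\qquad \Pi[F,z,p]=\big(\alpha^2\A[F]+\Sigma(F,z)-pI\big)F^{-T}.
\]
Since $\dot G=\nabla D_tu-G^2$, we also have
\begin{equation}\label{accel}
D_tu=\nabla\Delta^{-1}\tr G^2+(1-\alpha^2\Delta)^{-1}\mathbb{P}\dv\big(\alpha^2(G^TG-GG^T-G^2)+\Sigma\big).
\end{equation}
Hence $(G,F,z)$ solves transport equations whose sources are Fourier multipliers of order zero applied to smooth functions of $(G,F,z)$. The usual $H^l$ energy method gives a unique local smooth solution for smooth data. For $|\beta|\le l$ one has
\[
\|[\partial^\beta,u\cdot\nabla]f\|_{L^2}\le C\big(\|G\|_{L^\infty}\|f\|_{H^l}+\|G\|_{H^l}\|f\|_{L^\infty}\big).
\]
Together with Moser's composition estimate, this shows that the solution continues as long as $Y=(F,\dot F,z)$ stays bounded.

The first lemma is a stability estimate that tolerates rapid oscillations.

\begin{lem}\label{stab}
Let $\tilde X-a,\tilde F,\tilde z,\tilde p$ be smooth on $[0,T]\times\T$, with $\tilde X(0,a)=a$, $\tilde F(0,a)=I$ and $\det\tilde F=1$. Put $\tilde Y=(\tilde F,\partial_t\tilde F,\tilde z)$. Assume that
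\begin{gather*}
|\tilde Y|+|\partial_t^2\tilde F|+|\tilde p|\le M,\qquad |\nabla_a\tilde Y|+|\nabla_a^2\partial_t\tilde X(0)|\le M\delta^{-2},\\
\nabla_a\tilde X=\tilde F+r_0,\qquad \partial_t\tilde z=Z(\tilde F,\tilde z)+r_1,\\
\partial_t^2\tilde X=\Dv\big(\Pi[\tilde F,\tilde z,\tilde p]+r_2\big)+r_3,
\end{gather*}
where $r_0,\dot r_0,\ddot r_0,r_1,r_2,r_3$ are bounded by $M\delta$. If $\delta\le\delta_0$, the solution of \eqref{gen} with $u(0)=\mathbb{P}\partial_t\tilde X(0)$ and $z(0)=\tilde z(0)$ is smooth on $[0,T]$, and
\[
|X-\tilde X|+|\partial_t(X-\tilde X)|+|Y-\tilde Y|\le C\delta^{1/4}.
\]
The constants $\delta_0,C$ depend only on $M,\alpha,T$ and on local $C^1$ bounds for $Z,\Sigma$.
\end{lem}

\begin{proof}
At $t=0$ we have $\Dv\partial_t\tilde X=\tr\dot r_0$. Hence
\[
\|u(0)-\partial_t\tilde X(0)\|_{W^{1,12}}\le C\delta,\qquad \|Y(0)\|_{W^{1,12}}\le C\delta^{-2}.
\]
We shall use the interpolation inequality
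\begin{equation}\label{interp}
\|f\|_{L^\infty}\le C\|f\|_{L^{12}}^{3/4}\|f\|_{W^{1,12}}^{1/4}.
\end{equation}
It gives $|Y-\tilde Y|\le C\delta^{1/4}$ at $t=0$. Consider an interval $[0,t_1]$ on which $|Y-\tilde Y|\le1$. There $F$ and $F^{-1}$ are bounded, so the $W^{1,12}$ norms in $a$ and in $x$ are equivalent.

Let $V=\partial_t^2(X-\tilde X)$ and $q=p-\tilde p$. For any path in $SL(3)$,
\[
\Pi=(\alpha^2\ddot FF^{-1}-pI)F^{-T}+N(Y),\qquad \tr(\ddot FF^{-1})=\tr G^2,
\]
with $N$ smooth. Subtract the equations, letting the differences of the coefficients fall on the bounded quantities $\partial_t^2\tilde F$ and $\tilde p$. In the variable $x=X(t,a)$ we get
\[
(1-\alpha^2\Delta)V+\nabla q=\dv f_1-r_3,\qquad \dv V=f_2,
\]
where $|f_1|+|f_2|\le C(|Y-\tilde Y|+\delta)$. Thus
\[
V=\nabla\Delta^{-1}f_2+(1-\alpha^2\Delta)^{-1}\mathbb{P}(\dv f_1-r_3).
\]
The Calder\'on--Zygmund estimate yields $\|V\|_{W^{1,12}}\le C(\|Y-\tilde Y\|_{L^{12}}+\delta)$. By the equation for $z-\tilde z$ and Gronwall's inequality,
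\[
\|Y-\tilde Y\|_{L^{12}}+\|\partial_t(X-\tilde X)\|_{W^{1,12}}\le C\delta .
\]
Next, \eqref{accel} and $\dot F=GF$ give
\[
\|(\dot G,\dot F,\dot z)\|_{W^{1,12}}\le C\big(1+\|(G,F,z)\|_{W^{1,12}}\big),
\]
so $\|Y\|_{W^{1,12}}\le C\delta^{-2}$. Now \eqref{interp} gives $|Y-\tilde Y|\le C\delta^{1/4}$ on $[0,t_1]$. For small $\delta$ this improves the assumed bound, and the continuation criterion finishes the proof.
\end{proof}

We now describe the stresses that will be produced by oscillations. Let $\xi,\eta\in\mathbb{Q}^3$ be linearly independent. For $F\in SL(3)$ put $\nu=F^{-T}\xi$ and $\tau=F^{-T}\eta$, and denote by $b_\perp$ the component of a vector $b$ orthogonal to $\nu$. Define
\begin{equation}\label{mTheta}
m(F)=\frac{|\tau_\perp|^2}{|\nu|^2}=\frac{|\nu\times\tau|^2}{|\nu|^4},\qquad
\Theta(F)=2\Big(\frac{\nu\otimes\nu}{|\nu|^2}-\frac{\tau_\perp\otimes\tau_\perp}{|\tau_\perp|^2}\Big)\in\Sy .
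\end{equation}
Along any path, $\dot\nu=-G^T\nu$ and $\dot\tau=-G^T\tau$. It follows that
\begin{equation}\label{mdot}
\dot m=m\,\Theta:G .
\end{equation}

A \emph{unit} is a triple $(\xi,\eta,\phi)$, where the potential $\phi(a,s)$ is the square of a function in $C_0^\infty(\T\times\R)$. The unit is \emph{passive} if $\phi=0$. A \emph{medium} is a finite list of units $(\xi_j,\eta_j,\phi_j)$. It defines a system \eqref{gen} with $z=(s_j,P_j)_j$, by
\begin{equation}\label{medium}
\begin{gathered}
\dot s_j=m_jP_j,\qquad \dot P_j=-m_j^{-1/2}\partial_s\phi_j(a,s_j),\\
\Sigma=\frac12\sum_j\big(m_jP_j^2-m_j^{-1/2}\phi_j\big)\Theta_j .
\end{gathered}
\end{equation}
We always take $s_j(0)=0$. The energy density of the medium is
\[
H=\sum_j\Big(\frac12m_jP_j^2+m_j^{-1/2}\phi_j\Big).
\]
By \eqref{mdot} and \eqref{medium}, along any path $F(t)$,
\begin{equation}\label{Hdot}
\dot H=\Sigma:G,\qquad |\Sigma|\le CH .
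\end{equation}
The \emph{energy} of a solution for the medium is the initial value of $\E_\alpha(u)+\int H$. The empty medium gives \eqref{EA}. The next lemma, which is the key step, removes one unit.

\begin{lem}\label{remove}
Let $(u,z)$ be a smooth solution for a medium that contains the unit $(\xi,\eta,\phi)$. Then $u$ is a uniform limit, with convergence of the energies, of velocities of smooth solutions for other media. Each of these is obtained by deleting that unit, multiplying the other potentials by the square of a smooth function of $a$, and, only if $\phi\ne0$, adding finitely many passive units.
\end{lem}

\begin{proof}
The symbols $s,P,m,\Theta,\nu,\tau$ without indices refer to the unit to be deleted. We replace it by sheared layers with normal $\xi$ and volume fraction $\ve^2$.

{\it Step 1. The new passive units.} For $c\in\R$ let $m_c$ be the function \eqref{mTheta} for the pair $(\eta+c\xi,\xi)$. If $W\perp\xi$ and $s=\eta\cdot W$, then
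\begin{equation}\label{mc}
m_c\Big(F\Big(I+\frac{W\otimes\xi}{\alpha\ve}\Big)\Big)=\frac{|\nu\times\tau|^2}{|\tau+(c-\frac{s}{\alpha\ve})\nu|^4}.
\end{equation}
For a rational $h>0$ and $c\in h\mathbb{Z}$, set
\[
P_c(a)=\frac1\ve\Big(\frac{4h}{\pi}\Big)^{1/2}\sqrt\phi\,(a,\alpha\ve c),\qquad \Phi_\ve(a,F,s)=\frac{\ve^2}2\sum_cP_c^2m_c .
\]
Here $\sqrt\phi$ is a smooth square root, $m_c$ is evaluated as in \eqref{mc}, and we keep only the finitely many $c$ with $P_c\not\equiv0$. The function $\Phi_\ve$ is a Riemann sum. As $h\to0$ it converges in $C^2_{loc}$ to
\[
\frac2\pi\int_\R\phi(a,s+\alpha\ve c)\,\frac{|\nu\times\tau|^2}{|\tau+c\nu|^4}\,dc .
\]
The kernel has integral $\frac\pi2|\nu|/|\tau_\perp|=\frac\pi2m^{-1/2}$. The kernel and its $F$-derivatives are $O((1+|c|)^{-4})$, locally uniformly in $F$. We may therefore choose $h=h(\ve)$ so that
\begin{equation}\label{Phi}
\Phi_\ve\to m^{-1/2}\phi\qquad\text{in }C^2_{loc}\text{ as }\ve\to0 .
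\end{equation}

For $\iota\in[0,1]$, form a medium from the remaining old units, with potentials $(1-\iota)^2\phi_j$, and the new units $(\eta+c\xi,\xi,0)$. Denote its functions by $Z_\iota,\Sigma_\iota,H_\iota$. As initial momenta take $(1-\iota)P_j(0)$ for the old units and $\iota P_c$ for the new ones.

{\it Step 2. The equations of one layer.} Given a path $F(t)$ and a vector $f(t)$, consider the following equations for $w_\iota\perp\xi$, $\zeta_\iota\in\R^3/\R\xi$ and $z_\iota$:
\begin{equation}\label{cell}
\begin{gathered}
F\dot w_\iota=\gamma_\iota:=|\nu|^{-2}(F^{-T}\zeta_\iota)_\perp,\qquad \alpha\dot\zeta_\iota=F^T(f-\Sigma_\iota\nu),\\
\dot z_\iota=Z_\iota(F_\iota,z_\iota),\qquad F_\iota:=F(I+\alpha^{-1}w_\iota\otimes\xi).
\end{gathered}
\end{equation}
Here $\Sigma_\iota$ and $H_\iota$ are evaluated at $(F_\iota,z_\iota)$. The data for $z_\iota$ were fixed in Step 1, and
\[
w_\iota(0)=0,\qquad \zeta_\iota(0)=\frac{\iota-\ve^2}{\ve(1-\ve^2)}P(0)\eta .
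\]
We have $\det F_\iota=1$, $F_\iota^{-T}\xi=\nu$ and $\dot F_\iota F_\iota^{-1}=G+\alpha^{-1}\gamma_\iota\otimes\nu$. Consequently
\begin{equation}\label{Aexp}
\alpha^2\A[F_\iota]=\alpha^2\A[F]+\alpha L_\iota+Q_\iota ,
\end{equation}
where, omitting the index,
\begin{align*}
L&=(\dot\gamma+G^T\gamma)\otimes\nu-\gamma\otimes(G+G^T)\nu+\nu\otimes G^T\gamma-G\nu\otimes\gamma,\\
Q&=Q(F,\zeta)=|\gamma|^2\nu\otimes\nu-|\nu|^2\gamma\otimes\gamma .
\end{align*}
Modulo multiples of $\nu$, we have $Q\nu\equiv0$ and
\[
L\nu\equiv(\partial_t+G^T)(|\nu|^2\gamma)\equiv F^{-T}\dot\zeta .
\]
The equation for $\zeta_\iota$ thus says that the tangential traction does not depend on $\iota$:
\begin{equation}\label{traction}
(\alpha^2\A[F_\iota]+\Sigma_\iota)\nu\equiv\alpha^2\A[F]\nu+f\pmod\nu .
\end{equation}
From \eqref{mdot}, \eqref{Hdot} and \eqref{cell}, the quantity $\mathcal H_\iota=\frac12|\gamma_\iota|^2|\nu|^2+H_\iota$ satisfies
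\[
\dot{\mathcal H}_\iota=(Q_\iota+\Sigma_\iota):G+\alpha^{-1}f\cdot\gamma_\iota\le C(1+\mathcal H_\iota).
\]
This bounds $\zeta_\iota$, then $w_\iota$ and $F_\iota$, and then $z_\iota$. So \eqref{cell} is solvable on $[0,T]$ for all smooth $F$ and $f$, and the solution is smooth in $(\iota,t,a)$.

{\it Step 3. Two phases.} Write $\bar g=(1-\ve^2)g_0+\ve^2g_1$ for any quantity $g_\iota$. Couple the equations \eqref{cell} for $\iota=0,1$ to the fluid by
\begin{equation}\label{two}
f=\bar\Sigma\nu,\qquad D_tu+\nabla p=\dv(\alpha^2\A+\bar\Sigma+\bar Q),\qquad\dv u=0,
\end{equation}
keeping the given initial velocity. Then $\bar\zeta=0$, and hence $\bar\gamma=\bar w=0$ and $\bar L=0$. In phase $0$ the new units have zero momentum and exert no stress. In phase $1$ the same holds for the old units, while the new units keep their momenta $P_c$. The variables $s_c$ affect nothing else and are found by integration.

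The remaining unknowns are $u$, the state $z_0$ of the old units in phase $0$, and
\[
W=\ve w_1,\qquad \Xi=\ve\zeta_1,\qquad\text{with}\quad (w_0,\zeta_0)=-\frac{\ve}{1-\ve^2}(W,\Xi).
\]
We have $\ve^2H_1=\Phi_\ve(a,F,\eta\cdot W)$. Apply \eqref{Hdot} to arbitrary variations of $F$, and then of $W$. This gives, for all trace free $B$,
\[
\ve^2\Sigma_1:B=D_F\Phi_\ve[BF],\qquad \alpha^{-1}\ve F^T\Sigma_1\nu\equiv\partial_s\Phi_\ve\,\eta\pmod\xi .
\]
The two-phase system is therefore of the form \eqref{gen}, with
\begin{gather*}
F\dot W=|\nu|^{-2}(F^{-T}\Xi)_\perp,\qquad \dot z_0=Z_0(F_0,z_0),\\
\dot\Xi=(1-\ve^2)\big(\alpha^{-1}\ve F^T\Sigma_0\nu-\partial_s\Phi_\ve\,\eta\big).
\end{gather*}
By \eqref{Phi}, its coefficients converge in $C^1_{loc}$ as $\ve\to0$. In the limit $F_0=F$ and $\dot\Xi=-m^{-1/2}\partial_s\phi\,\eta$, and the stress $\bar\Sigma+\bar Q$ becomes
\[
\Sigma_0(F,z_0)+Q(F,\Xi)-\tfrac12m^{-1/2}\phi\,\Theta .
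\]
If $\Xi=P\eta$, then $\eta\cdot\dot W=mP$ and $Q(F,\Xi)=\frac12mP^2\Theta$. So the given solution solves the limit system, with $\Xi=P\eta$ and $W$ found by integration. We use it as the approximate solution in Lemma \ref{stab}. For small $\ve$ the two-phase system then has a smooth solution, and its velocity tends uniformly to the given one as $\ve\to0$. By \eqref{Phi}, the initial value of $\E_\alpha(u)+\int\bar{\mathcal H}$ tends to the given energy.

{\it Step 4. Lamination.} Fix a small $\ve$, and let $u,X,F,p,f$ now belong to the two-phase solution. Solve \eqref{cell} for every $\iota\in[0,1]$. By \eqref{traction} there are smooth scalars $p_\iota$, with $\bar p=p$, such that
\[
S_\iota=\alpha^2\A[F_\iota]+\Sigma_\iota-p_\iota I
\]
has $S_\iota\nu$ independent of $\iota$. Put
\[
\Pi_\iota=S_\iota F_\iota^{-T}=S_\iota F^{-T}-\alpha^{-1}S_\iota\nu\otimes w_\iota .
\]
Using $\bar w=0$, $\bar L=0$, \eqref{Aexp} and \eqref{two}, we obtain
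\begin{equation}\label{piola}
\partial_\iota\Pi_\iota\,\xi=0,\qquad \Dv\bar\Pi=\Dv(\bar SF^{-T})=\ddot X .
\end{equation}

Let $k$ be large, with $k\xi\in\mathbb{Z}^3$. Choose a smooth $2\pi$-periodic function $\chi$ with values in $[0,1]$ and $|\chi'|\le Ck$. We require it to equal $1$ and $0$ on sets of relative measure $\ve^2-O(1/k)$ and $1-\ve^2-O(1/k)$, respectively. For smooth $g_\iota(t,a)$, let $\langle g\rangle$ be the mean of $g_{\chi(y)}$ in $y$, and set
\[
\tilde g=g_{\chi(k\xi\cdot a)},\qquad g^\sharp=\int_0^{k\xi\cdot a}\big(g_{\chi(y)}-\langle g\rangle\big)\,dy .
\]
Both are periodic in $a$. Since $\langle g\rangle=\bar g+O(1/k)$,
\begin{equation}\label{sharp}
g^\sharp=O(1),\qquad k^{-1}\nabla_ag^\sharp=(\tilde g-\bar g)\otimes\xi+O(1/k),
\end{equation}
and the same holds for time derivatives.

This defines $\tilde F,\tilde z,\tilde p$ and $\tilde\Pi$. Let $\tilde X=X+(\alpha k)^{-1}(Fw)^\sharp$. By \eqref{sharp}, $\nabla_a\tilde X=\tilde F+O(1/k)$, together with two time derivatives. Next take $g_\iota=\Dv\Pi_\iota$. By \eqref{piola} and \eqref{sharp},
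\[
\Dv\tilde\Pi=\tilde g=\partial_t^2\tilde X+\Dv\Big(\frac{g^\sharp\otimes\xi}{k|\xi|^2}\Big)+O(1/k).
\]
The equation for $\tilde z$ holds exactly. Finally, $\tilde Y,\partial_t^2\tilde F,\tilde p$ are bounded independently of $k$, while $\nabla_a\tilde Y$ and $\nabla_a^2\partial_t\tilde X(0)$ are $O(k^2)$.

We list $\iota$ among the components of $z$, so that $Z$ and $\Sigma$ do not depend on $k$. Lemma \ref{stab} then applies with $\delta=1/k$. It gives a smooth solution $u^k$, with flow $X^k$, for the medium of Step 1 with $\iota=\chi(k\xi\cdot a)$. Since $X^k\to X$ and $\partial_tX^k\to\partial_tX$ uniformly, $u^k\to u$ uniformly. Since $\bar\gamma=0$,
\[
\overline{|\alpha G+\gamma\otimes\nu|^2}=\alpha^2|G|^2+\overline{|\gamma|^2}\,|\nu|^2 .
\]
Hence the energies converge to the initial value of $\E_\alpha(u)+\int\bar{\mathcal H}$. Taking first $\ve$ small and then $k$ large proves the lemma.
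\end{proof}

The variable $s_j$ can serve as a clock. This lets us prescribe the stress of each unit as a function of time.

\begin{prop}\label{real}
Let $u$ be smooth and divergence free, and let $\Theta_j=\Theta_j(F)$ correspond to finitely many pairs $(\xi_j,\eta_j)$. Suppose that there are smooth functions $0<\beta_j<E_j$ with
\begin{equation}\label{prog}
D_tu+\nabla p=\dv\Big(\alpha^2\A+\sum_j\beta_j\Theta_j\Big),\qquad \dot E_j=\beta_j\Theta_j:G .
\end{equation}
Then $u$ is the uniform limit of smooth solutions of \eqref{EA} whose energies tend to $\E_\alpha(u(0))+\sum_j\int E_j(0)\,dx$.
\end{prop}

\begin{proof}
We omit the index $j$. The functions $K=(E+2\beta)/3$ and $U=2(E-\beta)/3$ are positive and satisfy $K+U=E$ and $K-U/2=\beta$. Define
\[
P=(2K/m)^{1/2},\qquad s(t,a)=\int_0^tmP\,dt',\qquad \phi(a,s(t,a))=m^{1/2}U .
\]
Since $\dot s>0$, the last formula defines a smooth positive function on $\{0\le s\le s(T,a)\}$. Extend its square root to a function in $C_0^\infty(\T\times\R)$. Then $E=\frac12mP^2+m^{-1/2}\phi$. Differentiating and using \eqref{mdot}, we get
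\[
\dot E=\beta\,\Theta:G+mP\big(\dot P+m^{-1/2}\partial_s\phi\big).
\]
By \eqref{prog} the last bracket vanishes. So $u$ and $(s_j,P_j)_j$ form a solution for a medium, with the stated energy.

Apply Lemma \ref{remove} to each non-passive unit in turn. Passive units remain passive, so we reach a medium consisting of finitely many passive units. Now apply the lemma to each of these. No units are added, and after finitely many steps the medium is empty. The error at each step can be made as small as we wish.
\end{proof}

In \eqref{prog} the energy must balance for each particle and each unit, whereas \eqref{ineq} restricts only the total energy. The next three lemmas close this gap. They do not involve $\alpha$.

A \emph{strict triple} $(u,\sigma,E)$ consists of smooth functions on $[0,T]\times\T$, with $\sigma\in\Sy$, such that
\[
D_tu+\nabla p=\dv\sigma,\qquad \dv u=0,\qquad |\sigma|_*<4E,
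\]
and such that its \emph{energy} $\int(\frac12|u|^2+E)\,dx$ is independent of time.

\begin{lem}\label{space}
Given a strict triple $(u,\sigma,E)$, there are strict triples $(u',\sigma',E')$ satisfying
\begin{equation}\label{local}
\partial_tE'+u'\cdot\nabla E'=\sigma':\nabla u'
\end{equation}
for which $\sup_t\|u'-u\|$ and the difference of the energies are arbitrarily small.
\end{lem}

\begin{proof}
Here $D_t$, $F$ and the labels $a$ refer to $u$, and $C$ depends only on the given triple. We choose a large speed $c$, functions $\psi_r$, and large integers $N,\mu,k$, in this order.

{\it Step 1. A concentrated energy current.} Since the energy is constant, $g=\sigma:G-D_tE$ has mean zero. Let $J^0=\nabla_a\Delta_a^{-1}g$. For $r=1,2,3$, let $\psi_r\ge0$ be a smooth function on $\T$ with mean one, independent of $a_r$. Its support can have arbitrarily small measure, so $\int\psi_r^{1/2}$ can be arbitrarily small. We have
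\[
\Dv\sum_rJ_r^0\psi_r(Na)e_r-g=\sum_r\partial_{a_r}J_r^0\,\big(\psi_r(Na)-1\big).
\]
The right side has mean zero and is of the form $\Dv O(1/N)+O(1/N)$. As $\nabla_a\Delta_a^{-1}$ is bounded on $L^\infty$, a correction of size $O(1/N)$ gives a smooth $J$ with $\Dv J=g$. For large $N$, the field $\kappa=FJ$ therefore satisfies
\[
\dv\kappa=g,\qquad |\kappa|\le C\omega,\qquad \omega(a):=N^{-1/2}+\sum_r\psi_r(Na).
\]
Note that $\int\omega\le C$, and that $\int\omega^{1/2}$ is as small as we wish.

Put $\nu_r=\nabla_xa_r=F^{-T}e_r$ and $b_r=Fe_{r+1}$, with indices modulo $3$, so that $b_r\perp\nu_r$. For large $c$ the vectors
\[
d_r=\frac12\Big(\frac{|b_r|^2}{|\nu_r|^2}\nu_r-\frac{b_r\cdot\sigma\nu_r}{c^2}\,b_r\Big)
\]
form a basis, with bounds independent of $c$. Write $\kappa=\sum_r(\kappa_r^+-\kappa_r^-)d_r$ with smooth $0<\kappa_r^\pm\le C\omega$. Fix six smooth periodic functions $\chi_r^\pm$ with disjoint supports and mean square one, and set
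\[
A_r^\pm=\chi_r^\pm(\mu t)\,(\kappa_r^\pm/c)^{1/2}\,b_r,\qquad e=C_1\big(\sqrt{c\omega}+\omega/c\big).
\]
Then $c|A_r^\pm|+|A_r^\pm|^2\le Ce/C_1$. The constant $C_1$ will depend only on the given triple. Our order of choices makes $\int e$ and $\sup_t\|A_r^\pm\|$ arbitrarily small. Define $\hat E$ by $\hat E(0)=E(0)+e$ and
\begin{equation}\label{Ehat}
D_t\hat E+\dv\sum_{r,\pm}\pm\chi_r^\pm(\mu t)^2\kappa_r^\pm d_r=\sigma:G .
\end{equation}
Since $D_te=0$, integration in time at fixed $a$ gives $\hat E=E+e+O(1/\mu)$.

{\it Step 2. Waves that carry the current.} Near any given time at most one amplitude is nonzero. We may thus treat a single one, $A=A_r^\pm$, with $\nu=\nu_r$ and $c_*=\pm c$. Below, functions of $(t,x,y)$ that are periodic in $y$ are evaluated at $y=k(a_r-c_*t)$. On them $D_t$ and $\nabla$ act as $D_t-kc_*\partial_y$ and $\nabla+k\nu\partial_y$. Both commute with the mean $\langle\cdot\rangle$ in $y$. Let
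\[
w=\frac1k\curl\Big(\frac{A\times\nu}{|\nu|^2}\sin y\Big)=A\cos y+O(1/k),\qquad u'=u+w .
\]
The leading term of $D_tw+w\cdot\nabla u$ is $kc_*A\sin y$. The map $S\mapsto S\nu$ takes $\Sy$ onto $\R^3$. Solving order by order, we find $S=S_0+k^{-1}S_1+k^{-2}S_2$, with values in $\Sy$ and linear in $\cos y,\sin y$, such that
\[
S_0=-c_*\frac{A\otimes\nu+\nu\otimes A}{|\nu|^2}\cos y,\qquad
\rho:=D_tw+w\cdot\nabla u-\dv S=O(k^{-2}).
\]
The remainder $\rho$ has spatial mean zero. Hence $u'$ satisfies the momentum equation with the stress
\[
\sigma'=\sigma+(w\otimes w)^\circ+S+\mathcal R\rho .
\]

Expand $\sigma':\nabla u'=kf_1+f_0+O(1/k)$, where $f_0,f_1$ are functions of $(t,x,y)$ independent of $k$. Then
\[
f_1=-(A\cdot\sigma\nu)\sin y+\tfrac12c_*|A|^2\sin2y .
\]
Terms of degree one or three in $(w,S)$ have mean zero in $y$. Moreover,
\[
\langle S:\nabla w\rangle=\dv\langle Sw\rangle-\tfrac12D_t\langle|w|^2\rangle-\langle w\otimes w\rangle:G+O(k^{-2}).
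\]
It follows that
\begin{equation}\label{f0}
\langle f_0\rangle=\sigma:G-\frac14D_t|A|^2-\dv\frac{c_*|A|^2\nu}{2|\nu|^2}.
\end{equation}
Now set
\[
E_0=\hat E-\tfrac14|A|^2-c_*^{-1}(A\cdot\sigma\nu)\cos y+\tfrac14|A|^2\cos2y .
\]
Because $w\cdot\nu=O(1/k)$, we have $(D_t+w\cdot\nabla)E_0=kf_1+g_0+O(1/k)$ for a function $g_0(t,x,y)$ independent of $k$. Because $\dv w=0$,
\[
\langle g_0\rangle=D_t\Big(\hat E-\frac14|A|^2\Big)-\dv\frac{(A\cdot\sigma\nu)A}{2c_*}.
\]
By \eqref{Ehat}, \eqref{f0} and the definition of $d_r$, this equals $\langle f_0\rangle$. Let $E_1$ be the solution of $-c_*\partial_yE_1=f_0-g_0$ with $\langle E_1\rangle=0$. It vanishes at times outside the support of $A$, where also $E_0=\hat E$, so the six constructions fit together.

The function $E_0+k^{-1}E_1$ satisfies \eqref{local} with an error $O(1/k)$. Let $E'$ be the exact solution of \eqref{local} with the same initial value. Integration along the trajectories of $u'$ gives $E'=E_0+O(1/k)$. Therefore
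\[
4E'-|\sigma'|_*\ge4E-|\sigma|_*+4e-C(c|A|+|A|^2)-O(1/\mu)-O(1/k).
\]
This is positive if $C_1$ was fixed large enough and $\mu$, then $k$, are large. By \eqref{local} the new energy is constant in time. Its initial value is as close as we wish to the old one, because $\int e$ and $\sup_t\|A\|$ are small.
\end{proof}

\begin{lem}\label{frame}
Let $F\in SL(3)$, $\sigma\in\Sy$ and $E$ be smooth on $[0,T]\times\T$, with $|\sigma|_*<4E$. There are finitely many pairs $(\xi_j,\eta_j)$ and smooth functions $0<\beta_j<E_j$ such that
\[
\sum_j\beta_j\Theta_j(F)=\sigma,\qquad \sum_jE_j=E .
\]
Moreover, at no point are all the $\Theta_j(F)$ contained in the union of two proper subspaces of $\Sy$.
\end{lem}

\begin{proof}
Let $\mathcal O\subset\Sy$ be the set of matrices with eigenvalues $2,0,-2$. Up to sign and rotation, any $S\in\Sy$ equals
\[
\lambda_1\,{\rm diag}(1,0,-1)+\lambda_2\,{\rm diag}(0,1,-1),\qquad \lambda_1,\lambda_2\ge0,
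\]
and then $|S|_*=2(\lambda_1+\lambda_2)$. Since $\mathcal O=-\mathcal O$, the convex hull of $\mathcal O$ is $\{|S|_*\le4\}$. The set $\mathcal O$ is an analytic image of the connected group $SO(3)$. So a product of two nonzero linear forms cannot vanish on all of it. By compactness, the same is true for every sufficiently dense subset of $\mathcal O$.

For orthonormal $n,n'$, the pair $(F^Tn,F^Tn')$ gives $\Theta(F)=2(n\otimes n-n'\otimes n')$. By rational approximation and compactness, finitely many pairs make $\{\Theta_j(F)\}$ as dense in $\mathcal O$ as we wish, at every point. This gives the last assertion.

Choose $\lambda<1$ with $|\sigma|_*<4\lambda^2E$. We may assume that the convex hull of the $\Theta_j(F)$ contains $\{|S|_*\le4\lambda\}$. Then $\sigma/(\lambda E)$ is an interior point of the hull, hence a convex combination with all weights $\theta_j>0$. The map $\theta\mapsto(\sum\theta_j,\sum\theta_j\Theta_j)$ is onto. So the weights can be chosen smoothly near each point, and globally by a partition of unity. Take $E_j=\theta_jE$ and $\beta_j=\lambda E_j$.
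\end{proof}

\begin{lem}\label{pump}
Let $(u,\sigma,E)$ be a strict triple with $D_tE=\sigma:G$. There are smooth divergence free fields $u'$, arbitrarily close to $u$ in the uniform norm, which satisfy \eqref{prog} with $\alpha=0$ for some smooth $0<\beta_j'<E_j'$ with $\sum_jE_j'(0)=E(0)$.
\end{lem}

\begin{proof}
Take $\Theta_j,\beta_j,E_j$ from Lemma \ref{frame}. The defects $q_j=\dot E_j-\beta_j\Theta_j:G$ have sum zero. We claim that there are smooth $\Lambda_j\in\Sy$ such that
\begin{equation}\label{Lambda}
\sum_j(\Lambda_j:S)\,\Theta_j=0\quad\text{for all }S\in\Sy,\qquad \Lambda_j:\Theta_j=q_j .
\end{equation}
The first condition defines a smooth vector bundle, because the $\Theta_j$ span $\Sy$. Taking the trace shows that on this bundle $\sum_j\Lambda_j:\Theta_j=0$. Suppose that $\sum_j\lambda_j\Lambda_j:\Theta_j$ vanishes on a fibre. By linear duality there is a linear map of $\Sy$ sending each $\Theta_j$ to $\lambda_j\Theta_j$. If the $\lambda_j$ were not all equal, one eigenspace and the sum of the others would be two proper subspaces containing all the $\Theta_j$. Thus $(\Lambda_j)\mapsto(\Lambda_j:\Theta_j)$ maps each fibre onto the vectors of sum zero, and the claim follows.

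Choose integer vectors $b_r\perp\ell_r$ and phases $\vartheta_r$, for $1\le r\le R$, as follows. The matrices $b_r\otimes\ell_r$ span the trace free matrices, and each pair $(b_r,\ell_r)$ is listed twice, with phases $0$ and $\pi/2$. For small $\delta$, let $\mu=\delta^{-3/2}$ and let $k\ge\delta^{-3}$ be an integer. Let $\Psi(t,\cdot)$ be the composition of the $R$ shears
\[
a\mapsto a+\frac{\delta}{kr}\sin(r\mu t)\sin(k\ell_r\cdot a+\vartheta_r)\,b_r .
\]
It preserves volume, $\Psi(0,a)=a$, and $\Psi-a$ has mean zero. Also $\partial_t^i(\Psi-a)=O(\delta\mu^i/k)=O(\delta)$ for $i\le2$.

Let $u'$ be the velocity field of $X'(t,a)=X(t,\Psi(t,a))$. It has the same mean as $u$. As functions of $(t,x)$, the velocities and the accelerations of the two motions differ by $O(\delta)$. Applying $\mathcal R$ to the difference of the accelerations, we find that $u'$ satisfies the momentum equation with a stress $\sigma'=\sigma+O(\delta)$.

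From now on, primed and unprimed quantities are compared at the same label $a$. We have $\sigma'=\sigma+O(\delta)$ and $F'=F+O(\delta)$, and
\[
{\rm sym}\,G'={\rm sym}\,G+\delta\mu\sum_r\cos(r\mu t)N_r+O(\delta^2\mu),
\]
where
\[
N_r=\cos(k\ell_r\cdot a+\vartheta_r)\,{\rm sym}\big(F(b_r\otimes\ell_r)F^{-1}\big).
\]
The operator $S\mapsto\sum_r(S:N_r)N_r$ on $\Sy$ is positive definite and independent of $k$. Let $N_r^*$ be the image of $N_r$ under its inverse. The matrices $N_r,N_r^*$ and their time derivatives are bounded independently of $\delta$, and
\begin{equation}\label{dual}
\sum_r(\Lambda_j:N_r^*)(\Theta_j:N_r)=\Lambda_j:\Theta_j=q_j .
\end{equation}
Set
\[
\beta_j'=\beta_j+\frac2{\delta\mu}\sum_r\cos(r\mu t)\,\Lambda_j:N_r^*+O(\delta).
\]
By \eqref{Lambda}, and since the $\Theta_j(F')$ span $\Sy$, the last term can be chosen smoothly so that $\sum_j\beta_j'\Theta_j(F')=\sigma'$. Since $\delta^2\mu=(\delta\mu)^{-1}=\delta^{1/2}$,
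\begin{align*}
\beta_j'\Theta_j(F'):G'={}&\beta_j\Theta_j:G+\delta\mu\sum_r\cos(r\mu t)\,\beta_j\Theta_j:N_r\\
&+2\sum_{r,l}\cos(r\mu t)\cos(l\mu t)(\Lambda_j:N_r^*)(\Theta_j:N_l)+O(\delta^{1/2}).
\end{align*}
Integrate in time. The second term contributes $O(\delta)$. By \eqref{dual}, the third contributes $\int_0^tq_j\,dt'+O(1/\mu)$. Hence
\[
E_j':=E_j(0)+\int_0^t\beta_j'\Theta_j(F'):G'\,dt'=E_j+O(\delta^{1/2}).
\]
Also $\beta_j'=\beta_j+O(\delta^{1/2})$, so $0<\beta_j'<E_j'$ for small $\delta$.
\end{proof}

We can now prove the theorems, beginning with the general one.

\begin{proof}[Proof of Theorem \ref{thm2}]
Clearly (c) implies (a). We shall use the elementary bounds
\begin{equation}\label{nuc}
|G^TG-GG^T|_*\le2|G|^2,\qquad |B^\circ|_*\le2\tr B\quad\text{if }B\ge0 .
\end{equation}

Assume (a). Put $G_n=\nabla u^n$, $w^n=u^n-u$ and
\[
\sigma^n=\alpha_n^2(G_n^TG_n-G_nG_n^T)-(w^n\otimes w^n)^\circ .
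\]
The energy bound shows that $\alpha_n^2(\partial_tG_n+\sum_l\partial_l(u_l^nG_n))\to0$ in distributions. The same holds for $u\otimes w^n$ and $w^n\otimes u$. By \eqref{nuc}, for each $t$,
\[
\frac12\|u\|^2+\frac14\|\sigma^n\|_*\le\frac12\big(\|u\|^2+\|w^n\|^2+\alpha_n^2\|G_n\|^2\big)=\E_{\alpha_n}(u^n)-\int u\cdot w^n\,dx .
\]
The last integral is bounded and tends to zero for each $t$. A subsequence of $\sigma^n$ converges weakly-$*$ in the dual of $L^1(0,T;C(\T;\Sy))$. Passing to the limit in \eqref{stressform} gives \eqref{weak}. Integrating the last inequality over time intervals and using lower semicontinuity gives \eqref{ineq}. This proves (b).

Assume (b). For $0<\delta<1$, let $[g](t)$ be the spatial mollification, at scale $\delta$, of
\[
\int_0^1\varrho(s)\,g\big((1-\delta)t+\delta Ts\big)\,ds .
\]
Here both kernels are nonnegative with integral one, and $\varrho\in C_0^\infty(0,1)$. Put
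\begin{gather*}
u_\delta=(1-\delta)[u],\qquad B=[u\otimes u]-[u]\otimes[u]\ge0,\\
\sigma_\delta=(1-\delta)^2([\sigma]-B^\circ).
\end{gather*}
These fields are smooth on $[0,T]\times\T$, and
\[
\partial_tu_\delta+u_\delta\cdot\nabla u_\delta+\nabla p_\delta=\dv\sigma_\delta .
\]
As $\delta\to0$, $u_\delta$ converges to $u$ in each of the senses required in Definition \ref{def2}. By \eqref{nuc} and \eqref{ineq},
\[
\int\Big(\frac12|u_\delta|^2+\frac14|\sigma_\delta|_*\Big)dx\le\int\Big[\frac12|u|^2+\frac14|\sigma|_*\Big]dx\le\E .
\]
Take a smooth function slightly larger than $\frac14|\sigma_\delta|_*$ and add a suitable positive function of time. This completes $(u_\delta,\sigma_\delta)$ to a strict triple of energy $\E+\delta$.

Apply Lemma \ref{space} and then Lemma \ref{pump}. We obtain a smooth solution $u'$, $0<\beta_j<E_j$ of \eqref{prog} with $\alpha=0$, such that
\[
\sup_t\|u'-u_\delta\|<\delta,\qquad \Big|\frac12\|u'(0)\|^2+\sum_j\int E_j(0)\,dx-\E\Big|<2\delta .
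\]
Now let $\alpha>0$ be small, and keep $u'$ fixed. Its matrices $\Theta_j$ span $\Sy$. We can therefore change the $\beta_j$ smoothly by $O(\alpha^2)$ so that $\sum_j\beta_j\Theta_j$ changes by $-\alpha^2\mathcal R\dv\A$. Redefine $E_j$ by the second equation in \eqref{prog}, with the same initial value. It changes by $O(\alpha^2)$, so the hypotheses of Proposition \ref{real} hold for all small $\alpha$.

Thus there is $\alpha(\delta)>0$ such that, for every $\alpha<\alpha(\delta)$, the system \eqref{EA} has a smooth solution with
\[
\sup_t\|u^\alpha-u_\delta\|<2\delta,\qquad |\E_\alpha(u^\alpha)-\E|<3\delta .
\]
Letting $\delta$ tend to zero slowly enough as $\alpha\to0$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A well prepared family has $\E_\alpha(u^\alpha)\to\frac12\|u(0)\|^2$. Conservation of energy and weak lower semicontinuity then give \eqref{adm}.

Conversely, under \eqref{adm} the field $u$ is a relaxed solution with $\sigma=0$ and $\E=\frac12\|u(0)\|^2$. The family given by Theorem \ref{thm2}(c) satisfies
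\[
\|u^\alpha(0)-u(0)\|^2+\alpha^2\|\nabla u^\alpha(0)\|^2=2\E_\alpha(u^\alpha)-2\int u^\alpha(0)\cdot u(0)\,dx+\|u(0)\|^2 .
\]
The right side tends to zero, so the family is well prepared. Finally, \eqref{loss} follows from the strong convergence and $\alpha^2\|\nabla u^\alpha(t)\|^2=2\E_\alpha(u^\alpha)-\|u^\alpha(t)\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The acceleration $D_tu$ has mean zero. Put $\sigma=\mathcal R(D_tu-\alpha^2\dv\A)$. Lemma \ref{frame}, with a large constant $E$, gives $\sigma=\sum_j\beta_j\Theta_j$ with smooth $\beta_j>0$. Set $E_j=M+\int_0^t\beta_j\Theta_j:G\,dt'$, where the integral is taken at fixed $a$. For large $M$ we have $E_j>\beta_j$, and Proposition \ref{real} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $u$ be the limit of the Leray--Hopf solutions $u^n$, and let $B_t\ge0$ be a weak-$*$ limit of $(u^n-u)\otimes(u^n-u)$. The energy inequality, used as in the proof that (a) implies (b), gives \eqref{weak} with $\sigma=-B^\circ$ and
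\begin{equation}\label{visc}
\|u(t)\|^2+\tr B_t(\T)\le\|u(0)\|^2\qquad\text{for a.e. }t.
\end{equation}
This is the classical argument of \cite{DM}. By \eqref{nuc}, $u$ is a relaxed solution with energy $\frac12\|u(0)\|^2$. As in the proof of Theorem \ref{thm1}, it is an Euler-$\alpha$ limit. Every $u_0\in\Ld$ is the initial value of a viscous limit, by Leray's theorem and weak compactness.

(ii) Let $\sigma^\lambda$ have as its only nonzero entries
\[
\sigma^\lambda_{12}=\sigma^\lambda_{21}=\frac\lambda2(1-U^2)\,d'(x_2).
\]
Then $\partial_tU=\partial_2\sigma^\lambda_{12}$, so \eqref{weak} holds. Put $D(t)=\int(1-U^2)\,dx=\|u_0\|^2-\|u_\lambda(t)\|^2$, which is positive for $t>0$. Since $\|\sigma_t^\lambda\|_*=\lambda D(t)$, the inequality \eqref{ineq} holds with $\E=\frac12\|u_0\|^2$ when $\lambda\le2$. In that case $u_\lambda$ is an Euler-$\alpha$ limit.

Let $\sigma$ be any other stress for which \eqref{weak} holds. Test $\sigma-\sigma^\lambda$ with $f(x_2)e_1$, where $f$ runs through a sequence of mollifications of $d$. Since $|f'|\le1$, we obtain
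\[
\frac\lambda2D(t)\le|(\sigma_t)_{12}|(\T)\qquad\text{for a.e. }t.
\]
In particular $\sigma\neq0$, so $u_\lambda$ is not a weak solution. For an Euler-$\alpha$ limit, Theorem \ref{thm2} and $2|S_{12}|\le|S|_*$ bound the right side by $D(t)$, so $\lambda\le2$. For a viscous limit, \eqref{visc} and $2|B_{12}|\le\tr B$ bound it by $\frac12D(t)$, so $\lambda\le1$.
\end{proof}

\end{document}
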